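\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{The $\sigma_k$-Yamabe problem for real-analytic metrics:\\ Harnack, compactness and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k\ge3$ the $\sigma_k$-Yamabe equation is not variational, and in high dimensions its solutions can blow up on smooth manifolds. We show that on a real-analytic manifold which is not conformally round, solutions obeying a Harnack bound of Schoen's type cannot blow up, whatever the dimension. This gives existence theorems beyond the sharp compactness range. The problem is solvable in every dimension for all real-analytic metrics near the round one, and in dimension $2k+8$ for all admissible real-analytic metrics.
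\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$, with Schouten tensor
$$
A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}g\Big).
$$
We regard $A_g$ as an endomorphism. Its $k$-th elementary symmetric function is $\sigma_k(A_g)$, and $\Gamma_k$ is the cone where $\sigma_1,\dots,\sigma_k$ are positive. The metric is \emph{$k$-admissible} if $A_g\in\Gamma_k$ everywhere. For such a metric, the $\sigma_k$-Yamabe problem asks for $\hat g=u^{\frac4{n-2}}g$ with
\begin{equation}\label{main}
\sigma_k(A_{\hat g})=\sigma:=2^{-k}\binom nk,\qquad A_{\hat g}\in\Gamma_k\qquad\text{on }M .
\end{equation}
The constant is that of the unit sphere $(\Sn,g_0)$. The equation was introduced by Viaclovsky \cite{V1}. Its solvability is the principal case of Conjecture 1.1 of A.~Li and Y.Y.~Li \cite{LL}.

The case $k=1$ is the Yamabe problem. Solutions are also known to exist for $k=2$ \cite{CGY,GeW,STW}, for $k\ge n/2$ \cite{GV,TW2,LN1}, and on locally conformally flat manifolds \cite{GW2,LL0,LL}. For $k\ge3$ the equation has no variational structure on general manifolds \cite{BG}, and existence has been deduced from compactness of the set of all solutions. Li and Nguyen \cite{LN2} proved compactness for $n\ge8$ when the Weyl tensor and its gradient have no common zero. Chen, Gao and Wu \cite{CGW1} proved it, off the round conformal class, for $n\le N(k)$. Here $N(k)\ge2k+7$ is explicit, and equality holds for $k\ge28$. They also constructed smooth counterexamples to compactness for every $n>N(k)$ \cite{CGW2}. For $k=1$ the corresponding results are in \cite{KMS,B,BM}, and for $k=2$ in \cite{DLWY,DLW}.

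In view of these results we assume throughout that
\begin{equation}\label{range}
k\ge3,\qquad n\ge2k+8 .
\end{equation}
Question 1.2 of \cite{LL} asks for a local Harnack inequality of Schoen's type. On a closed manifold that inequality would give a uniform bound
\begin{equation}\label{harnack}
(\max_Mu)(\min_Mu)\le\Lambda .
\end{equation}
This bound still allows finitely many bubbles of comparable heights, which may collide at arbitrary rates. Our first theorem excludes all such concentration when the metric is analytic.

\begin{thm}\label{t1}
Let $(M,g)$ be real-analytic, $k$-admissible, and not conformally diffeomorphic to $(\Sn,g_0)$. For every $\Lambda$, the solutions of \eqref{main} which satisfy \eqref{harnack} form a compact set in $C^\infty(M)$.
\end{thm}

\begin{rem}
There is no upper bound on $n$ and no hypothesis on the zeros of the Weyl tensor. The smooth counterexamples of \cite{CGW2} consist of two bubbles of equal height, which is the kind of concentration ruled out here.
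\end{rem}

The next two theorems give existence in dimensions where compactness fails for smooth metrics.

\begin{thm}\label{t2}
There are an integer $l$ and a number $\eta>0$, depending only on $n$ and $k$, such that \eqref{main} has a solution for every real-analytic metric $g$ on $\Sn$ with $\|g-g_0\|_{C^l}<\eta$.
\end{thm}

\begin{rem}
The neighborhood does not depend on any quantitative measure of analyticity. The solution set for $g_0$ is itself noncompact, so the theorem is not a consequence of the implicit function theorem.
\end{rem}

\begin{thm}\label{t3}
Let $n=2k+8$, and let $(M,g)$ be real-analytic and $k$-admissible. Then \eqref{main} has a solution. Unless $(M,g)$ is conformally diffeomorphic to $(\Sn,g_0)$, the set of all solutions is compact in $C^\infty(M)$.
\end{thm}

\begin{rem}
For $k\ge28$ this is the first dimension not covered by \cite{CGW1}. By \cite{CGW2}, the compactness assertion is then false for smooth metrics.
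\end{rem}

Analyticity serves only to control the position of the bubbles. A symmetry can do the same.

\begin{thm}\label{t4}
Let $(M,g)$ be smooth and $k$-admissible. Suppose that a compact connected Lie group acts by isometries with at most finitely many fixed points. Then \eqref{main} has a solution.
\end{thm}

We do not solve the problem for all real-analytic metrics. By Theorem \ref{t1}$'$ below, a positive answer to the following question would do so.

\begin{question}
On a real-analytic $k$-admissible manifold, is $\max\varphi+\min\varphi$ bounded above, uniformly over the solutions of the equations \eqref{eq}?
\end{question}

The proofs rest on a Kazdan--Warner identity for the $k$-th Newton tensor. On conformally flat manifolds it is due to Viaclovsky \cite{V2} and Han \cite{H}. Near a bubble with center $\xi$ and scale $\lambda$, its quadratic part turns out to be the differential of a nonnegative function $Q(\xi,\lambda)$, although the equation is not variational. The dilation component of the identity gives $\lambda\partial_\lambda Q\le o(Q)$. In high dimensions this is no contradiction. We therefore estimate the translation components as well, with a relative error as small as $O(\lambda)$. For a single bubble the outcome is $|\nabla_\xi Q|\le CQ$. If $Q$ is analytic, the curve selection lemma shows that these two inequalities cannot both hold as $\lambda\to0$. This is the mechanism behind \L ojasiewicz's gradient inequality. Colliding bubbles are treated by summing over their cluster tree.

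Several ingredients come from earlier work. The correction of a bubble by a solution of the linearized equation follows \cite{KMS}. Averaged cone inequalities are used in \cite{DLWY,CGW1}. The comparison of spherical means with the Green function, which yields a lower bound of order $\lambda^{n-2k}$ through the positive mass theorem, is in \cite{CGW1}; Lemma \ref{mass} is a version adapted to the presence of other bubbles. For divergence-free perturbations, the quadratic integrals of Appendix A occur in \cite{CGW2}.

Theorem \ref{t1} is proved in Section 2, Theorem \ref{t2} in Section 3, and the last two theorems in Section 4. Appendix A constructs $Q$, and Appendix B contains a gradient estimate.

\section{Proof of Theorem \ref{t1}}

For $0\le\kappa\le1$ we consider
\begin{equation}\label{eq}
\sigma_k(A_{\hat g})=\sigma K,\quad A_{\hat g}\in\Gamma_k,\qquad
\hat g=e^{2\varphi}g,\quad K=e^{\kappa(\max\varphi-\varphi)} .
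\end{equation}
Adding a constant to $\varphi$ turns this into
\begin{equation}\label{sub}
\sigma_k(A_{\hat g})=\sigma e^{-\kappa\varphi},\qquad A_{\hat g}\in\Gamma_k,
\end{equation}
which is subcritical for $\kappa>0$. Theorem \ref{t1} is the case $\kappa=0$ of the following statement.

\medskip
\noindent{\bf Theorem \ref{t1}$'$.} {\it Under the hypotheses of Theorem \ref{t1}, the solutions of \eqref{eq} with $0\le\kappa\le1$ and $\max\varphi+\min\varphi\le\Lambda$ are bounded in every $C^l(M)$.}
\medskip

Until Section 2.5, $g$ is only assumed to be smooth, $k$-admissible and not conformally round, and no Harnack bound is assumed. We consider a sequence of solutions with $\max\varphi\to\infty$. The index is suppressed and subsequences are taken freely. Constants in $\lesssim$ and $\approx$ do not depend on the index. Put
$$
N=n-2k,\qquad\tau=N/k,\qquad m=\lceil N/2\rceil .
$$
By \eqref{range}, $8\le N\le2m\le n-5$ and $m>\tau+1$.

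\subsection{Preliminaries}

Let $\Pi=K^{\frac1{2k}}e^{\varphi}$. We use two known results.

\smallskip
\noindent{\it Local estimates} \cite{GW1,Ch}. If $d\,\Pi\le C$ on $B(x,d)$, then $d|\nabla\varphi|+d^2|\nabla^2\varphi|\le C'$ on $B(x,d/2)$. The maximum principle gives $\max\varphi\ge-C$. Hence, by the Evans--Krylov theorem, an upper bound for $\varphi$ implies bounds in every $C^l$.

\smallskip
\noindent{\it The Liouville theorem} \cite[Theorem 1.3]{LL}. On flat $\R^n$, \eqref{sub} has no solution if $\kappa>0$. If $\kappa=0$, every solution is obtained by a translation and a dilation from
$$
g_0=P^2|dx|^2,\qquad P=\frac2{1+|x|^2}.
$$

Rescaling at a maximum point shows that $\kappa\to0$ along our sequence. We call a sequence of local maximum points $\xi$ a \emph{bubble point} if $\max\varphi-\varphi(\xi)\le C$ and if $\hat g$, rescaled at $\xi$ by $\lambda=2e^{-\varphi(\xi)}$, converges to $g_0$ in $C^\infty_{loc}(\R^n)$. Global maximum points are bubble points, and all bubble points have comparable scales $\lambda$.

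Write $u=e^{\frac{n-2}2\varphi}$ and $\nu=-L_gu\,dv_g$, where $L_g$ is the conformal Laplacian. Maclaurin's inequality and the positivity of the Green function give
\begin{equation}\label{green}
\nu\ge c\,\Pi^2u\,dv_g,\qquad u(x)\approx\int_M\dist(x,\cdot)^{2-n}\,d\nu .
\end{equation}

\begin{lem}\label{select}
Let $d$ be small and $d\,\Pi(x)\ge1$. There is $x'\in B(x,d)$ such that $\Pi(x')\ge\Pi(x)$, $\Pi\le2\Pi(x')$ on the ball of radius $d\,\Pi(x)/(2\Pi(x'))$ about $x'$, and
$$
\nu\Big(B\big(x',\tfrac1{4\Pi(x')}\big)\Big)\ge c\,\lambda^{\frac{n-2}2}e^{c(\max\varphi-\varphi(x'))}.
$$
\end{lem}

\begin{proof}
Let $x'$ maximize $(d-\dist(x,\cdot))\Pi$. This gives the first two assertions. By the local estimates and \eqref{green}, the measure of the ball is at least $c\,u\Pi^{2-n}(x')$. Finally,
$$
u\Pi^{2-n}=e^{-\frac{n-2}2\max\varphi}\,e^{(n-2)(\frac12-\frac\kappa{2k})(\max\varphi-\varphi)} .\qedhere
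$$
\end{proof}

Let $A=A_{\hat g}$, and let
$$
T^i_j=\frac1{k!}\,\delta^{i\,i_1\dots i_k}_{j\,j_1\dots j_k}A^{j_1}_{i_1}\cdots A^{j_k}_{i_k},\qquad
\mathcal C_{jab}=\nabla_jA_{ab}-\nabla_aA_{jb}
$$
be its $k$-th Newton tensor and the Cotton tensor. A circle denotes the trace-free part. Since $\mathcal C$ is trace-free, expansion at $A=\frac12I+B$, $|B|\le1$, gives
\begin{equation}\label{Tsmall}
T^\circ=-c_1B^\circ+O(|B|^2),\qquad
(\dv T)_j=-c_2B^{ab}\mathcal C_{jab}+O(|B|^2|\mathcal C|),
\end{equation}
with $c_1=2^{1-k}\binom{n-2}{k-1}$ and $c_2=2^{2-k}\binom{n-3}{k-2}$. On $\Gamma_k$, every product of $k-1$ eigenvalues with distinct indices is $O(\sigma_{k-1})$; see \cite{W}. Therefore
\begin{equation}\label{Tlarge}
|T|\lesssim|A|\,\sigma_{k-1}(A),\qquad|\dv T|\lesssim|\mathcal C|\,\sigma_{k-1}(A).
\end{equation}

For a vector field $Y$ put $\I(Y)=\big(\langle T^\circ,\nabla Y\rangle+\langle\dv T,Y\rangle\big)dv_{\hat g}$, computed in $\hat g$. Its first term involves only the trace-free symmetric part of $\nabla Y$, which is conformally invariant as an endomorphism. We have $\tr T=(n-k)\sigma K$, and $K\,dv_{\hat g}$ is a constant multiple of $e^{(n-\kappa)\varphi}dv_g$. Integration by parts thus gives
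\begin{equation}\label{KW}
\int_M\I(Y)=\frac{(n-k)\sigma}n\int_MY(K)\,dv_{\hat g}
=\frac{(n-k)\sigma\kappa}{n(n-\kappa)}\int_MK\dv_gY\,dv_{\hat g}.
\end{equation}

\subsection{Two radii attached to a bubble}

Fix a bubble point $\xi$. By \cite{LP} there is a function $f$, with $f(\xi)=0$ and $df(\xi)=0$, such that $e^{2f}g=\exp h$ in its normal coordinates at $\xi$, where
$$
h(x)x=0,\qquad\tr h=O(|x|^{4n}).
$$
We use these coordinates on a ball of fixed small radius $\rho_0$. The Taylor coefficients of $h$ are universal polynomials in the curvature of $g$ and its derivatives at $\xi$. After rescaling by $\lambda$,
$$
\hat g=P^2e^{2w}G,\qquad G(x)=\exp h(\lambda x),\qquad w(0)=0,\quad\nabla w(0)=0,
$$
and $w\to0$ in $C^\infty_{loc}$. Let $H=H_2+\dots+H_m$ be the Taylor polynomial of $h(\lambda x)$. Then $|H_d|\lesssim\lambda^d$, where $|H_d|$ is the norm of the coefficients. With $r=\max\{1,|x|\}$, set
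$$
\varepsilon^2=\sum_{d=2}^m|H_d|^2,\qquad E(r)=\sum_{d=2}^m|H_d|r^d+(\lambda r)^{m+1}.
$$
Then $r^j|\nabla^j(G-I)|\lesssim E(r)\lesssim(\lambda r)^2$ for $j\le5$.

Fix $\Lambda_0\ge1$, and let $\rho\le\rho_0/\lambda$ be the largest number such that $w\le\Lambda_0$ for $|x|\le\rho$. Clearly $\rho\to\infty$. By \eqref{green}, $w\ge-C$. Hence $K\lesssim r^{2\kappa}$ for $r\le\rho$, and the local estimates give
\begin{equation}\label{crude}
r|\nabla w|+r^2|\nabla^2w|\lesssim1,\qquad|A|\lesssim r^2\qquad(r\le\rho/2).
\end{equation}

\begin{lem}\label{edge}
We have $\sup_{r\le\rho/8}(|w|+E)\ge c>0$.
\end{lem}

\begin{proof}
Suppose that the supremum tends to $0$. Then $\lambda\rho\to0$, so $w=\Lambda_0$ at some point of $|x|=\rho$. The functions $(\lambda\rho)^{n-2}(2\lambda)^{\frac{2-n}2}u(\lambda\rho\,\cdot)$ are positive supersolutions. They converge in $L^1_{loc}(\R^n)$ to a superharmonic function $U$ which equals $|x|^{2-n}$ on $B_{1/8}$. The maximum principle gives $U\ge|x|^{2-n}$, and the strong maximum principle gives $U\equiv|x|^{2-n}$.

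Thus $\Delta U$ has no atom away from $0$. By Lemma \ref{select}, $\lambda\rho\,\Pi$ is locally bounded there, so the convergence is locally uniform. This contradicts $w=\Lambda_0$.
\end{proof}

Let $\delta>0$ be a small constant, to be fixed in Lemma \ref{inner}. Put $\Theta(r)=\max_{|x|=r}|w|+E(r)+\kappa$. Define $r_*$ as the largest number such that
\begin{equation}\label{rstar}
\Theta(r)\le\delta\max\{r^{-2},\,r_*^{-n/k}r^\tau\}\qquad(1\le r\le\rho/8).
\end{equation}
The two entries of the maximum agree at $r=r_*$. Since $\Theta$ is bounded and tends to $0$ locally, $r_*\to\infty$. Set
$$
\mu=r_*^{-n},\qquad M(r)=\mu^{1/k}r^\tau,\qquad\Omega=\varepsilon^2+\mu+\kappa .
$$
Lemma \ref{edge} shows that $r_*$ is finite and that $M(\rho)\ge c$. Consequently
\begin{equation}\label{basic}
\lambda^N\lesssim\rho^{-N}\lesssim\mu,\qquad r_*=o(\rho),\qquad
E(r)\lesssim\Omega^{1/2}r^m\ \ (r\le\rho),\qquad E(r_*)\lesssim\lambda .
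\end{equation}
The last bound is the geometric mean of $E(r_*)\le r_*^{-2}$ and $E(r_*)\lesssim(\lambda r_*)^2$. Also $\kappa\le r_*^{-2}$, so $K$ is bounded for $r\le r_*$. By maximality,
\begin{equation}\label{touch}
\Theta(r_1)=\delta M(r_1)\qquad\text{for some }r_1\in[r_*,\rho/8].
\end{equation}

Near $|x|=R$ we shall use the coordinates $y=Rx/|x|^2$. In them $\hat g=4R^{-2}v^{-2}\tilde G$, where $v=(1+R^{-2}|y|^2)e^{-w}$ and $\|\tilde G-I\|_{C^5}\lesssim E(R)$. With respect to $\tilde G$, the equation reads
\begin{equation}\label{inv}
\tilde S:=\nabla^2v-\frac{|\nabla v|^2}{2v}\tilde G+vA_{\tilde G}\in\Gamma_k,\qquad
\sigma_k^{1/k}(\tilde S)=\frac{4(\sigma K)^{1/k}}{R^2v},
\end{equation}
and $A=\frac14R^2v\tilde S$.

\begin{lem}\label{outer}
For $r_*/64\le R\le\rho/4$,
$$
\max_{|x|=R}R|\nabla w|\lesssim M(R),\qquad
R^{-n}\int_{R/2\le|x|\le R}\sigma_{k-1}(A)\,dx\lesssim\big(R^2M(R)\big)^{k-1}.
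$$
\end{lem}

\begin{proof}
By \eqref{rstar} and $M(\rho)\ge c$, we have $|v-1|+E\lesssim M(R)$ near $|x|=R$. The right side of the equation in \eqref{inv} and its $y$-gradient are $O(M(R))$ too. Lemma \ref{grad} gives the first estimate.

By \eqref{crude}, $\tilde S$ is bounded. Hence its matrix in a $\tilde G$-orthonormal frame is $D^2v+O(M(R))$. For large $C$, the function $U=v+CM(R)|y|^2$ therefore satisfies $D^2U\in\Gamma_k$ and $\sigma_{k-1}(\tilde S)\le\sigma_{k-1}(D^2U)$. For such functions, the integral of $\sigma_{k-1}(D^2U)$ over an interior ball is $O((\osc U)^{k-1})$; see \cite{TW1}.
\end{proof}

For $r\le r_*$ we linearize at $g_0$. Let $B=A-\frac12I$, and let $\mathcal A(z,h)$ be the first variation of the Schouten endomorphism in the direction $2zg_0+P^2h$. Then
$$
\tr\mathcal A(z,h)=-(\Delta_{g_0}+n)z+\tr\mathcal A(0,h).
$$
Write $\beta_z(r)=r^2\|z(r\,\cdot)\|_{C^{2,\alpha}}$. The norm is taken on $B_2\setminus B_{1/2}$, and on $B_2$ when $r=1$. Let $b(r)$ be a linear combination of $r^3,\dots,r^{n-1}$ with nonnegative coefficients. If $z(0)=0$, $\nabla z(0)=0$ and $\beta_z=O(r^{n-1})$, then
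\begin{equation}\label{linear}
\|((\Delta_{g_0}+n)z)(r\,\cdot)\|_{C^\alpha}\le b(r)\ \text{ for all }r
\quad\Longrightarrow\quad\beta_z\le C(n)\,b .
\end{equation}
Indeed, $1/r$ is comparable to the distance from the pole $x=\infty$, and the equation holds across this pole in distributions. The Green operator of $\Delta_{g_0}+n$ maps $O(r^a)$ to $O(r^{a-2})$ for $2<a<n$. The conditions at $0$ determine the component of $z$ in the kernel. Schauder estimates then give \eqref{linear}.

The function $\tr\mathcal A(0,H)$ is orthogonal to the first spherical harmonics, because the adjoint of the linearized scalar curvature annihilates them. So there is $w_1$, vanishing with its gradient at $0$, such that
$$
B_1:=\mathcal A(w_1,H)\quad\text{is trace-free},\qquad
\beta_{w_1}+|B_1|\lesssim\sum_d|H_d|r^{d+2}.
$$

\begin{lem}\label{inner}
Put
$$
b=r^2E+\kappa r^3+(r/r_*)^{n-1},\qquad
b_1=\lambda^{m+1}r^{m+3}+(\Omega+r_*^{1-n})r^{n-1}.
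$$
If $\delta$ is small, then for $r\le r_*/32$,
$$
|B|\le1,\qquad\beta_w+|B|\lesssim b,\qquad|B-B_1|+b^2\lesssim b_1 .
$$
\end{lem}

\begin{proof}
Let $2\le R\le r_*/2$, and work on a ball of radius $1/4$ centered on $|y|=1$. There $R^2w=O(\delta)$, $R^2\|\tilde G-I\|_{C^5}=O(\delta)$ and $K-1=O(\delta)$. Write the equation as $t(K^{-1/k}A)=0$, where $t(A)$ is the number for which $A-tI$ lies in $\Gamma_k\cap\{\sigma_k=\sigma\}$. As an equation for $R^2w$, it is degenerate elliptic for all Hessians. Near the zero function it is smooth and uniformly elliptic, uniformly in $R$.

The implicit function theorem provides a smooth solution of size $O(\delta)$ on the ball. Savin's theorem \cite{Sa} says that a solution which is sufficiently close to it in $L^\infty$ is close to it in $C^{2,\alpha}$ in the interior. Thus $\beta_w\le\delta'$ for $r\le r_*/4$, where $\delta'\to0$ as $\delta\to0$.

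In this region, in scaled $C^\alpha$ norms,
\begin{equation}\label{expand}
B=\mathcal A(w,h(\lambda\,\cdot))+O\big((\beta_w+r^2E)^2\big),\qquad
\tr B=O(|B|^2+\kappa r^3).
\end{equation}
Let $\chi$ be a cutoff which is $1$ for $r\le r_*/16$ and $0$ for $r\ge r_*/8$. By \eqref{expand}, $(\Delta_{g_0}+n)(\chi w)=O(b+\delta'\beta_{\chi w})$. The terms with $r\ge r_*/32$ are covered here by $(r/r_*)^{n-1}$. By \eqref{linear},
$$
\sup\beta_{\chi w}/b\le C+C\delta'\sup\beta_{\chi w}/b .
$$
Fix $\delta$ so that $C\delta'<1/2$. This proves $\beta_w+|B|\lesssim b$.

From \eqref{basic} and $2m+4\le n-1$ we get $b^2\lesssim b_1$. Now \eqref{expand} gives $(\Delta_{g_0}+n)(\chi w-w_1)=O(b_1)$ for $r\le r_*/32$. For larger $r$ the same bound holds, because $\sum|H_d|r^{d+2}\lesssim(r/r_*)^{n-1}$ there. A second use of \eqref{linear} completes the proof.
\end{proof}

\subsection{A lower bound in the neck}

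So far $\mu$ only measures an upper bound for $w$. We now show that this bound is attained at the scale $r_*$ whenever $\mu$ is comparable to $\Omega$.

\begin{lem}\label{mass}
Suppose that $\varepsilon^2+\kappa\lesssim\mu$. In the coordinates $y=r_*x/|x|^2$, the functions $r_*^2w$ converge locally uniformly on $\R^n\setminus\{0\}$ to a superharmonic function $Z\not\equiv0$ on $\R^n$. For $|y|>32$ the convergence is locally in $C^2$, and
$$
A\to\tfrac12I-\tfrac14D^2Z,\qquad|Z|\lesssim|y|^{3-n},\qquad|D^2Z|\lesssim|y|^{1-n}.
$$
\end{lem}

\begin{proof}
The terms of $E$ of degree $d\le\tau$ are $O(\mu^{1/2}r^\tau)=o(M)$. Those of degree $d>\tau$ are $O((\lambda r)^{d-\tau}M)$, by \eqref{basic}. Hence
\begin{equation}\label{Esmall}
E(r)+\kappa=o(M(r))\qquad\text{if }r\ge r_*\text{ and }\lambda r\to0 .
\end{equation}
Lemmas \ref{outer} and \ref{inner} give the convergence, the stated bounds, and $Z=O(|y|^{-\tau})$ near $0$. Take $R=r_*$ in \eqref{inv}. Then $r_*^2(v-1)\to|y|^2-Z$, and Maclaurin's inequality gives $\Delta Z\le0$. Since $\tau<n-2$, this holds across the origin.

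Suppose that $Z\equiv0$. Then $r_1/r_*\to\infty$, by \eqref{touch} and \eqref{Esmall}.

\smallskip
\noindent{\bf Step 1: spherical means.} Let $V=(1+|x|^2)e^{-w}$. With respect to $G$,
$$
S:=\nabla^2V-\frac{|\nabla V|^2}{2V}G+VA_G\in\Gamma_k .
$$
Let $S_{rr}$ be its radial entry and $(n-1)S_\top$ its tangential trace. Averaging over rotations about the radial direction shows that $(S_{rr},S_\top,\dots,S_\top)\in\Gamma_k$. Together with $\sigma_2(S)>0$, this gives
\begin{equation}\label{cone}
S_\top\ge0,\qquad S_{rr}+(\tau+1)S_\top\ge0,\qquad|S|\le\tr S .
\end{equation}

A bar will denote the mean over $|x|=r$, and a dot $r\frac d{dr}$. Write $\bar V=r^2e^{-\omega}$, and put
$$
\mathfrak e=E\cdot\big(E+r^{-2}\,\overline{|V-\bar V|}\big).
$$
In our coordinates $Ric_G(\partial_r,\partial_r)=O(r^{-2}E^2)$. Moreover $R_G=O(r^{-2}E)$ and $\overline{R_G}=O(r^{-2}E^2)$. For the last bound, apply the divergence theorem to the linear part of $R_G$, and use $h(x)x=0$ and $\tr h=O(|x|^{4n})$. The tangential Laplacian of $V$ has mean $O(E^2)$. It follows that
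$$
e^\omega\,\overline{S_{rr}}=-\ddot\omega-\dot\omega+\tfrac12\dot\omega^2-q+O(\mathfrak e),\qquad
e^\omega\,\overline{S_\top}=\dot\omega-\tfrac12\dot\omega^2-q+O(\mathfrak e).
$$
Here $2e^{-\omega}q=\overline{|\nabla V|^2/V}-(\bar V')^2/\bar V$, which is nonnegative by the Cauchy--Schwarz inequality.

Put $\Phi=r^{-\tau}e^{\tau\omega/2}\dot\omega$. The three inequalities \eqref{cone} give, in turn,
\begin{equation}\label{ode}
\dot\omega\ge-C\mathfrak e,\qquad\dot\Phi\le Cr^{-\tau}\mathfrak e,\qquad
\int_{r/2}^r\overline{|S|}\,\frac{ds}s\lesssim\sup_{[r/4,2r]}(\dot\omega_++\mathfrak e).
\end{equation}
For the last one, integrate $e^\omega\overline{|S|}\le-\ddot\omega+(n-2)\dot\omega+C\mathfrak e$ against a cutoff.

Since $Z\equiv0$, we have $r_*^2\omega(Lr_*)\to-L^{-2}$ for each $L$. By the mean value theorem there is $r_2$ with $r_*\ll r_2\ll r_1$ and $\Phi(r_2)=o(\mu^{1/k})$. For $r\ge r_*$ we have $\mathfrak e\lesssim(\lambda r)^2M$. So \eqref{ode} gives, for $4r_2\le r\le\rho/4$,
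\begin{equation}\label{small}
\Phi(r)\le\mu^{1/k}\big(o(1)+C(\lambda r)^2\big),\qquad
\int_{r/2}^r\overline{|S|}\,\frac{ds}s\le M(r)\big(o(1)+C(\lambda r)^2\big).
\end{equation}

\smallskip
\noindent{\bf Step 2: the case $\lambda r_1\to0$.} By Lemma \ref{outer}, the functions
$$
\frac{V(r_1x)-r_1^2|x|^2}{r_1^2M(r_1)}
$$
converge locally uniformly on $0<|x|<2$ to a function which is $O(|x|^{2+\tau})$. Their trace-free Hessians tend to $0$ in $L^1_{loc}$, by \eqref{Esmall} and \eqref{small}. The limit is therefore a polynomial of degree at most two, and so it vanishes. Hence $\Theta(r_1)=o(M(r_1))$, contrary to \eqref{touch}.

\smallskip
\noindent{\bf Step 3: the case $\lambda r_1\ge c$.} Now $\mu\approx\lambda^N$ by \eqref{touch}, so $\varepsilon\lesssim\lambda^{N/2}$. At $p=\lim\xi$, the tensor $h$ therefore vanishes to order at least $N/2>\tau$. Let $d$ be the minimum of its order of vanishing and $\lfloor n/2\rfloor$.

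Return to the unscaled coordinates, with $r=|x|$, and let $V$ now denote the limit of $\lambda^2V(\cdot/\lambda)$. It is locally $C^{1,1}$ on a punctured ball, and $V=r^2+O(r^{2+\tau})$, with the corresponding gradient bound. By convexity, $S\in\overline{\Gamma_k}$ almost everywhere. So \eqref{ode} holds with $E$ replaced by $r^d$. By \eqref{small}, $\Phi\le Cr^2$. Integrating from $0$, we obtain
\begin{equation}\label{boot}
\dot\omega(r)\le Cr^\tau\int_0^rs^{-\tau-1}\mathfrak e(s)\,ds .
\end{equation}
Since $\mathfrak e\lesssim r^{d+\tau}$, we get $\omega\le Cr^{d+\tau}$, and the mean of $|S|$ over a dyadic annulus is $O(r^{d+\tau})$.

Assume first that $d<\lfloor n/2\rfloor$, and let $h_d\ne0$ be the leading term of $h$. The Cotton tensor of $V^{-2}G$ is the exterior covariant derivative of $S/V$. Up to sign conventions, it is also the Cotton tensor of $G$ plus the Weyl tensor of $G$ contracted with $\nabla\log V$. Dilate this distributional identity by $s$, divide by $s^d$, and let $s\to0$. We find that the linearized Cotton tensor of $|x|^{-4}(I+h_d)$ vanishes.

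After inversion this is a perturbation of the Euclidean metric. By the Bianchi identities its linearized Weyl tensor is closed and coclosed, hence harmonic on $\R^n\setminus\{0\}$. It is homogeneous of degree $-d-2\in(2-n,0)$, so it vanishes. Lemma \ref{form} gives $h_d=0$, a contradiction.

Assume finally that $d=\lfloor n/2\rfloor$, so that $2d>n-2$. Let $\mathcal G$ be the Green function at $p$ of the conformal Laplacian of $e^{2f}g$. With the usual normalization,
$$
\mathcal G=r^{2-n}(1+O(r^d)),\qquad\overline{\mathcal G}=r^{2-n}+\mathfrak m+o(1).
$$
The constant $\mathfrak m$ is a positive multiple of the mass of the scalar-flat, asymptotically flat metric $\mathcal G^{\frac4{n-2}}e^{2f}g$; see \cite{LP,KMS}. Since $(M,g)$ is not conformally round, the positive mass theorem \cite{SY,BW} gives $\mathfrak m>0$.

The function $V^{\frac{2-n}2}$ is the restriction of a positive supersolution on $M$, namely the $L^1$ limit of $(2\lambda e^f)^{\frac{2-n}2}u$. Hence $V\le\mathcal G^{\frac2{2-n}}$. In particular $V\le r^2+Cr^{d+2}$. Combined with $\omega\le Cr^{d+\tau}$, this yields $\overline{|V-r^2|}\lesssim r^{d+2}$. So $\mathfrak e\lesssim r^{2d}$, and \eqref{boot} gives $\omega\le Cr^{2d}$. On the other hand, averaging $V\le\mathcal G^{\frac2{2-n}}$ gives $\omega\ge c\,\mathfrak m\,r^{n-2}$ for small $r$. This is again a contradiction.
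\end{proof}

\subsection{The Kazdan--Warner integral near a bubble}

Let $X$ be a translation field $\partial_i$ or the dilation field $x\cdot\partial$. Put $j=0$ in the first case and $j=1$ in the second. Write $XH$ for the componentwise derivative, and $\mathcal C_1$ for the linearized Cotton tensor associated with $H$. By \eqref{Tsmall}, the quadratic part of $\I(X)$ is
\begin{equation}\label{I1}
\I_1(X)=-\Big(\frac{c_1}2\tr(B_1\,XH)+c_2B_1^{ab}(\mathcal C_1)_{iab}X^i\Big)dv_{g_0}.
\end{equation}
Lemma \ref{form} provides an $O(n)$-invariant quadratic form $Q$ such that
$$
Q(H)\approx\varepsilon^2,\qquad\int_{\R^n}\I_1(X)=-Q'(X),\qquad\text{where }Q'(X):=2Q(H,XH).
$$

\begin{lem}\label{error}
Fix $\theta>0$ and let $\theta r_*\le R\le\rho/16$. Let $0\le\chi\le1$ equal $1$ for $r\le R/2$ and $0$ for $r\ge R$. Then
$$
\Big|\int\chi\,\I(X)+Q'(X)\Big|\lesssim\lambda r_*^j\Omega+\mu^{1-\frac1k}\int_{r_*}^{R+2r_*}r^{j-2-\tau}E(r)\,dr .
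$$
\end{lem}

\begin{proof}
The trace-free symmetric part of $\nabla X$ is that of $\frac12G^{-1}XG$, and is $O(r^{j-1}E)$. The conformal transformation law of the Cotton tensor and \eqref{crude} give $|\mathcal C|_{\hat g}|X|_{\hat g}\lesssim r^{j+1}E$. A dyadic annulus has volume $\approx r^{-n}$.

For $r\le r_*/32$, these two quantities differ from their linearizations by terms obeying the same bounds with $(\lambda r)^{m+1}+bE$ in place of $E$. Note that $b\,(\lambda r)^{m+1}\lesssim b_1E$. So \eqref{Tsmall} and Lemma \ref{inner} give
$$
|\I(X)-\I_1(X)|\lesssim r^{j+1}E\,b_1\,dv_{g_0}.
$$
Sum over dyadic annuli, using \eqref{basic}, $\lambda^m\lesssim\Omega^{1/2}$ and $2m+4-n\le-1$. The total is at most a constant times
$$
r_*^j\big(\lambda\Omega+(\Omega+r_*^{1-n})E(r_*)\big)\lesssim\lambda r_*^j\Omega+r_*^{j+1-n}E(r_*).
$$
The integral of $|\I_1(X)|$ over $r\ge cr_*$ is $O(r_*^{j+3-n}E(r_*)^2)$, which obeys the same bound. The term $r_*^{j+1-n}E(r_*)$ is accounted for by the interval $[r_*,2r_*]$ in the statement.

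For $r\ge r_*/32$, \eqref{Tlarge} and \eqref{crude} give $|\I(X)|\lesssim r^{j+1}E\,\sigma_{k-1}(A)\,dv_{g_0}$. By Lemma \ref{outer}, a dyadic annulus contributes at most a constant times
$$
r^{j+1-n}E\,(r^2M)^{k-1}=\mu^{1-\frac1k}r^{j-1-\tau}E.\qedhere
$$
\end{proof}

\begin{prop}\label{dil}
At every bubble point,
\begin{equation}\label{vert}
Q'(x\cdot\partial)\le o(Q(H)),\qquad\rho^{-N}\lesssim\Omega\approx Q(H)\lesssim\lambda^8 .
\end{equation}
\end{prop}

\begin{proof}
Let $X=x\cdot\partial$. Apply \eqref{KW} to $\chi X$, where $\chi$ is a radial monotone cutoff as in Lemma \ref{error}, with $R=\theta r_*$ and $\theta<1/32$. The right side is $(c+o(1))\kappa$, with $c>0$. By \eqref{basic}, the error in Lemma \ref{error} is
$$
O\big(\lambda r_*\Omega+r_*^{2-n}E(r_*)\big)=O\big(\lambda r_*\Omega+r_*^{-1/2}\Omega\big)=o(\Omega).
$$
Thus
$$
Q'(X)+c\kappa=\mathcal F+o(\Omega),\qquad\mathcal F=\int T^\circ(\nabla\chi,X)\,dv_{\hat g}=O(\mu).
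$$

If $\mu=o(\Omega)$, then $\mathcal F=o(\Omega)$. Otherwise Lemma \ref{mass} applies. In its coordinates $X=-y\cdot\partial_y$, and $\chi$ is an increasing function of $s=|y|$. For large $s$, the limit equation and \eqref{Tsmall} give
$$
\Delta Z=O(s^{2-2n}),\qquad\lim T^\circ=\tfrac{c_1}4(D^2Z)^\circ+O(s^{2-2n}).
$$
The radial entry of $(D^2Z)^\circ$ has spherical mean $\frac{n-1}n\Delta\bar Z-(n-1)\bar Z'/s$. Therefore
$$
\mathcal F/\mu\ \to\ c'\int s^{n-1}\bar Z'(s)\,\chi'(s)\,ds+O(\theta^{n-2}),\qquad c'>0 .
$$
The function $Z$ is superharmonic, tends to $0$ at infinity, and is not identically zero. So $s^{n-1}\bar Z'$ is nonincreasing and eventually negative. For small fixed $\theta$ it follows that $\mathcal F\le-c\mu$. In both cases,
\begin{equation}\label{vert2}
Q'(X)+c(\mu+\kappa)\le o(\Omega).
\end{equation}

Since $|Q'(X)|\lesssim\varepsilon^2$, this gives $\Omega\lesssim\varepsilon^2$ and the first inequality in \eqref{vert}. By parity $Q(H_2,H_3)=0$, and $|H_d|\lesssim\lambda^4$ for $d\ge4$. Hence $Q'(X)\ge c\varepsilon^2-C\lambda^8$, and \eqref{vert2} gives $\Omega\lesssim\lambda^8$. The bound $\rho^{-N}\lesssim\Omega$ is in \eqref{basic}.
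\end{proof}

Fix an orthonormal frame $e_1,\dots,e_n$ near $p=\lim\xi$. The polynomial $H$ then depends on $(\xi,\lambda)$, and we write $Q(\xi,\lambda)=Q(H)$. This is a polynomial in $\lambda$, divisible by $\lambda^4$. It is real-analytic in $\xi$ if $g$ and the frame are. Clearly $\lambda\partial_\lambda Q=Q'(x\cdot\partial)$.

\begin{prop}\label{force}
Let $\chi$ be as in Lemma \ref{error}, with $R=\rho/16$. Then
$$
\int\chi\,\I(\partial_i)=-\lambda\,e_i(Q)+O(\lambda Q),\qquad
\int\chi\,\I(x\cdot\partial)=-\lambda\partial_\lambda Q+\big(o(1)+O(\lambda^2\rho^2)\big)Q .
$$
\end{prop}

\begin{proof}
We estimate the integral in Lemma \ref{error} term by term. By \eqref{basic}, a term of $E$ of degree $d>\tau+1-j$ contributes at most a constant times
$$
\mu^{1-\frac1k}\lambda^d\rho^{d+j-1-\tau}\lesssim\lambda^{1-j}(\lambda\rho)^{d+j-1}\mu .
$$
Every other term contributes $O\big(\mu^{1-\frac1k}\varepsilon|\log\lambda|\big)$. Since $k\ge3$ and $\Omega\lesssim\lambda^8$, this is $O(\lambda^{4/3}|\log\lambda|\,\Omega)=o(\lambda\Omega)$. Finally $\Omega\approx Q$, and $Q'(\partial_i)=\lambda e_i(Q)+O(\lambda\Omega)$ by Lemma \ref{move}.
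\end{proof}

\subsection{Clusters and curve selection}

\begin{proof}[Proof of Theorem \ref{t1}$\,'$]
Suppose that $\max\varphi\to\infty$ while $\max\varphi+\min\varphi\le\Lambda$. Put $\lambda=2e^{-\max\varphi}$.

\smallskip
\noindent{\bf Step 1: finitely many bubbles.} By \eqref{green}, $\nu(M)\lesssim\min u\lesssim\lambda^{\frac{n-2}2}$. Start with a global maximum point $\xi_1$. Suppose that $\Pi\cdot\dist(\cdot,\{\xi_1,\dots,\xi_a\})$ is unbounded. Then Lemma \ref{select}, the bound on $\nu(M)$ and the Liouville theorem give a further bubble point, at distance $\gg\lambda$ from the previous ones. Each bubble point carries $\nu$-measure at least $c\lambda^{\frac{n-2}2}$, so the process stops.

We obtain bubble points $\xi_a$, with scales $\lambda_a\approx\lambda$, such that $\Pi\lesssim1/d$. Here $d=\lambda+\min_a\dist(\cdot,\xi_a)$. By the local estimates, $u$ is comparable to its mean over a ball of radius $d/4$. By \eqref{green} this mean is $O(d^{2-n}\nu(M))$. Thus $e^\varphi\lesssim\lambda/d^2$, and
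\begin{equation}\label{away}
|\I(Y)|\lesssim(\lambda/d)^Nd^{-n}\big(|(\mathcal L_Yg)^\circ|_g+d\,|Y|_g\big)dv_g .
\end{equation}

Let $D_a$ be the minimum of $\rho_0$ and the distance from $\xi_a$ to the other bubble points. If $\Lambda_0$ is large, the radius $\rho_a$ of Section 2.2 satisfies $cD_a\le\lambda_a\rho_a\le2D_a$. From now on we keep only the points converging to $p=\lim\xi_1$. Fix an analytic chart $z$ and an analytic frame near $p$, and put
$$
Q_a=Q(\xi_a,\lambda_a),\qquad F_a=\nabla_\xi Q(\xi_a,\lambda_a),\qquad\Sigma=\sum_aQ_a .
$$
By Proposition \ref{dil},
\begin{equation}\label{lower}
(\lambda/D_a)^N+\kappa\lesssim\Sigma\to0 .
\end{equation}

\smallskip
\noindent{\bf Step 2: balancing of clusters.} We may assume that all ratios of mutual distances converge in $[0,\infty]$. A \emph{cluster} is a singleton or a set of the form $\{b:|\xi_b-\xi_a|=O(|\xi_{a'}-\xi_a|)\}$. Clusters form a tree under inclusion, whose root is the set of all our points.

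For a cluster $J$, let $J^+$ be its parent and $\xi_J$ one of its points. Let $r_J$ be its diameter, except that $r_{\{a\}}=\lambda_a$. For the root put $r_{J^+}=1$ and $\xi_{J^+}=p$. Let $s_J$ be the minimum of $\rho_0$ and the distance from $J$ to all other bubble points. Then $r_J=o(r_{J^+})$ and $s_J\approx r_{J^+}$. Define
$$
F_J=\sum_{a\in J}F_a,\qquad
\Delta_J=\sum_{a\in J}\big(\lambda_a\partial_\lambda Q(\xi_a,\lambda_a)+(\xi_a-\xi_J)\cdot F_a\big).
$$
We claim that
\begin{equation}\label{balance}
r_{J^+}|F_J|\le C_1\Sigma,\qquad\Delta_J\le o(\Sigma).
\end{equation}
For singletons the second inequality is in \eqref{vert}.

Let $Y_0$ be a constant unit field in the chart, with $\alpha=0$. If $J$ is not a singleton, we also consider $Y_0=(z-\xi_J)\cdot\partial_z$, with $\alpha=1$. For $a\in J$, let $Y_a$ be the field which in the unscaled conformal normal coordinates at $\xi_a$ equals $Y_0(\xi_a)+\alpha\,x\cdot\partial$. Define $Y$ to be $Y_a$ on $|x|\le\lambda_a\rho_a/16$ and $Y_0$ outside the doubled balls, with the usual interpolation in between. Then cut $Y$ off between the distances $s_J/3$ and $s_J/2$ from $J$. Note that
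$$
|Y_a-Y_0|\lesssim|Y_0(\xi_a)||x|+\alpha|x|^2,
$$
with the corresponding gradient bound. We apply \eqref{KW} to $Y$. Near each $\xi_a$ we use Proposition \ref{force}. On the rest of the support, where $\dist(\cdot,\xi_a)\ge cD_a$ for every $a$, we use \eqref{away}.

If $\alpha=0$, the bubbles contribute $-Y_0\cdot F_J+O(\Sigma)$. Away from the last cutoff $(\mathcal L_Yg)^\circ=O(1)$, and the rest contributes $O(\sum_a(\lambda/D_a)^N)$. The last cutoff contributes $O((\lambda/s_J)^N/s_J)$. The right side of \eqref{KW} is $O(\kappa/s_J)$. By \eqref{lower}, this proves the first inequality in \eqref{balance}.

If $\alpha=1$, then $\lambda_a\rho_a\lesssim r_J\to0$, so the bubbles contribute $-\Delta_J+o(\Sigma)$. Away from the last cutoff $(\mathcal L_Yg)^\circ=O(r_J+d)$, and the rest contributes $O(r_J\Sigma)$. The last cutoff contributes $O((\lambda/s_J)^N)$. This is $o(\Sigma)$ by \eqref{lower}, because $D_a\lesssim r_J=o(s_J)$. The right side of \eqref{KW} is eventually nonnegative, because the volume concentrates where $\dv_gY\to n$. This proves the second inequality.

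\smallskip
\noindent{\bf Step 3: curve selection.} Fix the tree. Regard the $\xi_a$, the $r_J$ and one more number $\eta$ as independent variables, with $\lambda_a=r_{\{a\}}$. Consider the semianalytic set on which $\Sigma>0$ and, for all $J$,
$$
0<r_J\le r_{J^+},\qquad|\xi_J-\xi_{J^+}|\le r_{J^+},\qquad
r_{J^+}|F_J|\le C_1\Sigma,\qquad\Delta_J\le\eta\Sigma .
$$
By Step 2 its closure contains the point $\xi_a=p$, $r_J=0$, $\eta=0$. The curve selection lemma \cite{Lo} gives a real-analytic curve which starts at this point for $t=0$ and lies in the set for small $t>0$.

Let $c_J$ be the order of vanishing of $r_J(t)$, so that $c_J\ge c_{J^+}$, with $c_{J^+}=0$ for the root. Put $\zeta_J=\xi_J-\xi_{J^+}$. This function is analytic and $O(t^{c_{J^+}})$, so
$$
t\zeta_J'-c_{J^+}\zeta_J=o(r_{J^+}).
$$
We also have $t\lambda_a'=(c_{\{a\}}+o(1))\lambda_a$, and $|\lambda\partial_\lambda Q|\lesssim Q$ by Lemma \ref{form}. Telescoping along the branches of the tree gives
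$$
t\Sigma'=\sum_J(c_J-c_{J^+})\Delta_J+\sum_J(t\zeta_J'-c_{J^+}\zeta_J)\cdot F_J+o(\Sigma)\le o(\Sigma).
$$
But $\Sigma(t)$ is analytic, positive for $t>0$, and zero at $t=0$. So $t\Sigma'/\Sigma$ tends to a positive integer. This contradiction bounds $\max\varphi$ and proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{t2}}

For a function $\varphi$ on $\Sn$ put $\mathfrak d(\varphi)=\inf\osc(\varphi-\omega)$. The infimum is over all $\omega$ such that $e^{2\omega}g_0$ has constant curvature $1$.

\begin{lem}\label{gap}
Let $g\to g_0$ in $C^\infty$ and $\kappa\to0$. If $\varphi$ solves \eqref{eq} and $\mathfrak d(\varphi)\le1$, then $\mathfrak d(\varphi)\to0$ and $\max\varphi+\min\varphi\le C$.
\end{lem}

\begin{proof}
If $\max\varphi$ is bounded, this follows from the local estimates and the Liouville theorem. Otherwise let $\xi$ be a maximum point and $\lambda$ its scale. Choose $\omega$ with $\osc(\varphi-\omega)\le2$. Then $e^\omega\approx\lambda'/(\lambda'^2+\dist(\cdot,\xi')^2)$ for some $\xi'$ and some $\lambda'\le1$. Comparison with the bubble at $\xi$ gives $\dist(\xi,\xi')\lesssim\lambda'\approx\lambda$. Hence
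\begin{equation}\label{one}
e^\varphi\approx\frac\lambda{\lambda^2+\dist(\cdot,\xi)^2},
\end{equation}
which proves the second assertion.

After applying diffeomorphisms which fix $\xi$ and tend to the identity, we may assume that $g=g_0$ at $\xi$. This changes the functions $\omega$ centered at $\xi$ by $o(1)$, uniformly. Let $y$ be $\lambda/2$ times the stereographic projection with pole $\xi$, and put $\varrho=(\lambda^2+|y|^2)^{1/2}$. For some positive $\eta\to0$ we have
$$
\hat g=e^{2\psi}(I+h),\qquad|\nabla^jh|\le\eta\lambda\varrho^{-1-j}\quad(j\le2).
$$
Moreover $\psi-\log P\to0$ uniformly on $|y|\ge s$, for each $s>0$. By \eqref{one}, $\psi$ is bounded and $K\lesssim\varrho^{-2\kappa}$ on $|y|\le1$. Let $\mathbf A(\psi)$ be the Schouten tensor of $e^{2\psi}(I+h)$, with an index raised by $I+h$. The equation gives $\sigma_k^{1/k}(\mathbf A(\psi))\lesssim\varrho^{-1/4}$ on $|y|\le1$.

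Fix $0<2a<\min\{1,\tau\}$, and put $\zeta=\sqrt\eta\,(\lambda/\varrho)^{2a}-\varrho^{3/2}$. Then
$$
-D^2\zeta=2a\sqrt\eta\,\lambda^{2a}\varrho^{-2a-2}\Big(I-2(a+1)\frac{y\otimes y}{\varrho^2}\Big)
+\frac32\varrho^{-1/2}\Big(I-\frac{y\otimes y}{2\varrho^2}\Big).
$$
Both matrices in parentheses stay in a compact subset of $\Gamma_k$, because $2a<\tau$. On $|y|\le s$, the remaining terms of $\mathbf A(\pm\zeta)$ are bounded by $o(1)+O(s^{3/2})$ times the sum of the two coefficients. For small $s$ we therefore have
$$
\mathbf A(\zeta)\in\Gamma_k,\qquad
\sigma_k^{1/k}(\mathbf A(\zeta))\ge c\varrho^{-1/2}>\sigma_k^{1/k}(\mathbf A(\psi)),\qquad
\tr\mathbf A(-\zeta)<0 .
$$
So $\psi-\zeta$ has no interior maximum in $|y|\le s$, and $\psi+\zeta$ has no interior minimum. It follows that $|\psi-\log P|\le o(1)+Cs^{3/2}$ everywhere. Since $s$ is arbitrary, $\mathfrak d(\varphi)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
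By Lemma \ref{gap} there are $\kappa_0>0$, $\Lambda$, and a $C^l$ ball $\mathcal N$ of $k$-admissible metrics about $g_0$, with the following property. For $g\in\mathcal N$ and $\kappa\le\kappa_0$, every solution of \eqref{eq} with $\mathfrak d\le1$ satisfies $\mathfrak d<1$ and $\max\varphi+\min\varphi\le\Lambda$.

We claim that, for $g=g_0$ and small $\kappa>0$, the only solution of \eqref{sub} with $\mathfrak d<1$ is $\varphi=0$. Suppose that there are nonzero ones with $\kappa\to0$. Applying \eqref{KW} to conformal Killing fields gives
$$
\int_{\Sn}x_i\,e^{(n-\kappa)\varphi}\,dv_{g_0}=0\qquad(1\le i\le n+1),
$$
where the $x_i$ are the coordinates of $\R^{n+1}$. Together with $\mathfrak d(\varphi)\to0$, this forces $\osc\varphi\to0$. By the maximum principle $\min\varphi\le0\le\max\varphi$, so $\varphi\to0$ smoothly. Then $\varphi/\|\varphi\|_{L^\infty}$ converges to a nonzero element of the kernel of $\Delta_{g_0}+n$ which is orthogonal to all the $x_i$. This is impossible, and the claim follows.

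The linearization of \eqref{sub} at $0$ is a multiple of $\Delta_{g_0}+n-\frac{n\kappa}{2k}$, and is invertible. So the degree of \cite{Li} on $\{\mathfrak d<1\}$ is $\pm1$.

Let $g\in\mathcal N$ and fix a small $\kappa>0$. Along the segment from $g_0$ to $g$, the solutions of \eqref{sub} are bounded, by the Liouville theorem. None of them has $\mathfrak d=1$. By homotopy invariance, \eqref{sub} has a solution for $g$ with $\mathfrak d<1$.

If $g$ is conformally round, there is nothing to prove. If $g$ is analytic and not conformally round, Theorem \ref{t1}$'$ bounds the corresponding solutions of \eqref{eq}. As $\kappa\to0$, a subsequence converges to a solution of \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{t3} and Theorem \ref{t4}}

We may assume that $(M,g)$ is not conformally round. For $0<\kappa\le1$, equation \eqref{sub} has a solution, by the following standard argument. The homotopy $A\mapsto tA+(1-t)\sigma_1(A)I$ of \cite{LL0,LL} joins it to the subcritical Yamabe equation. The local estimates of \cite{Ch} and the Liouville theorem of \cite{LL} apply along the homotopy, and they bound all solutions. The degree is therefore that of the subcritical Yamabe equation, which is $-1$ \cite{Sc}. The same argument applies within the functions invariant under a compact group of isometries. Thus existence follows from an upper bound as $\kappa\to0$.

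\begin{proof}[Proof of Theorem \ref{t3}]
Suppose that solutions of \eqref{eq}, with $0\le\kappa\le1$, satisfy $\max\varphi\to\infty$. Apply Proposition \ref{dil} at a global maximum point. Since $N=8$, it gives $\lambda\rho\ge c$. On $|x|=\rho$ we have $w\le\Lambda_0$, so $e^\varphi\lesssim\lambda$ there. Hence $\max\varphi+\min\varphi\le C$, and this contradicts Theorem \ref{t1}$'$. The solutions are therefore bounded uniformly in $\kappa$, which gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Suppose that invariant solutions of \eqref{eq} blow up, and let $\xi$ be a global maximum point. By the convergence to $g_0$, it is eventually a nondegenerate maximum. Its orbit is connected and consists of maximum points, so $\xi$ is a fixed point. Along a subsequence, $\xi$ is therefore constant.

By \eqref{vert}, the nonnegative polynomial $\lambda\mapsto Q(\xi,\lambda)$ is not identically zero. It is divisible by $\lambda^4$, so $\lambda\partial_\lambda Q\ge3Q$ for small $\lambda$. This contradicts the first inequality in \eqref{vert}.
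\end{proof}

\appendix
\section*{Appendix A}
\setcounter{section}{1}\setcounter{lem}{0}\setcounter{equation}{0}

Let $W'(H)$ denote the linearized Weyl tensor of $I+H$ on $\R^n$.

\begin{lem}\label{form}
On the symmetric matrix polynomials of degree at most $m$ there is an $O(n)$-invariant quadratic form $Q\ge0$, whose null space is $\{W'(H)=0\}$, such that
$$
\int_{\R^n}\I_1(X)=-2Q(H,XH)\qquad\text{for }X=\partial_i\text{ and }X=x\cdot\partial .
$$
If $H=H_2+\dots+H_m$ satisfies $H(x)x=0$, $\tr H=0$ and $W'(H)=0$, then $H=0$.
\end{lem}

\begin{proof}
First let $\gamma$ be a smooth symmetric tensor on $\Sn$. Add a multiple of $g_0$ so that the variation $B$ of the Schouten endomorphism is trace-free. Lie derivatives of $g_0$ do not contribute to $B$. Hence
$$
B=\frac1{2(n-2)}(\nabla^*\nabla+2)\gamma_{TT},
$$
where $\gamma_{TT}$ is the transverse trace-free part of $\gamma$. The quadratic forms
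$$
Q_1(\gamma)=\int\langle B,\gamma\rangle,\qquad
Q_2(\gamma)=\int\langle(\nabla^*\nabla+n)B,\gamma\rangle
$$
are thus given by self-adjoint operators. They are nonnegative and vanish exactly when $\gamma_{TT}=0$.

The Bach tensor $\mathcal B_{ab}$ is the sum of $\nabla^i\mathcal C_{iab}$ and a contraction of $A$ with the Weyl tensor. Its linearization at $g_0$ is $-(\nabla^*\nabla+n)B$. Up to a constant, $\mathcal B$ is the linearized gradient of the Weyl energy at a conformally flat metric. So $Q_2$ is a positive multiple of the squared $L^2$ norm of the linearized Weyl tensor.

Let $X$ be a conformal Killing field, and put $\gamma'=\mathcal L_X\gamma-\frac2n(\dv X)\gamma$. The Bach tensor of any metric is trace-free and satisfies the classical identity
$$
\nabla^a\mathcal B_{ia}=(n-4)A^{ab}\mathcal C_{iab}.
$$
Pair this with $X$, integrate by parts, and take the terms of second order in $\gamma$. The result is
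$$
(n-4)\int B^{ab}(\mathcal C_1)_{iab}X^i=\frac12\int\langle(\nabla^*\nabla+n)B,\gamma'\rangle=\frac12Q_2(\gamma,\gamma').
$$
If $\gamma=P^2H$, then $\gamma'=P^2XH$. By \eqref{I1}, the asserted identity therefore holds with
$$
Q=\frac{c_1}4Q_1+\frac{c_2}{4(n-4)}Q_2 .
$$
For polynomial $H$, apply this to $\chi(\cdot/R)H$ and let $R\to\infty$. Since $2m+4<n$, both $\gamma$ and $\gamma'$ converge in $W^{2,2}(\Sn)$. By \eqref{linear}, the integrand of $\I_1$ is dominated by the integrable function $Cr^{2m+4}$. So the identity persists in the limit.

For the last assertion, $W'(H_d)=0$ means that $H_d=\mathcal L_YI+2fI$, with $f$ a homogeneous polynomial of degree $d$. The conditions $H_d(x)x=0$ and $\tr H_d=0$ make the linearized Ricci tensor vanish on $(x,x)$. That is,
$$
|x|^2\Delta f+(n-2)d(d-1)f=0 .
$$
The eigenvalues of $|x|^2\Delta$ on homogeneous polynomials are nonnegative, so $f=0$. Then $H_d$ has zero linearized curvature and is in radial gauge. Hence it vanishes.
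\end{proof}

\begin{lem}\label{move}
We have $|\lambda\,e_i(Q)-Q'(\partial_i)|\lesssim\lambda\varepsilon^2+\lambda^{m+1}\varepsilon$.
\end{lem}

\begin{proof}
Let $W$ be the Weyl tensor of $G$, of type $(1,3)$. It is $O(\varepsilon+\lambda^{m+1})$ in every $C^l(B_1)$. Move $\xi$ with velocity $\lambda e_i$, and denote the resulting derivative by a dot. The rescaled coordinates then change by a vector field $\partial_i+O(\lambda)$. Since $W$ is conformally invariant,
$$
\dot W=\partial_iW+O(\lambda\varepsilon+\lambda^{m+2})\qquad\text{in }C^l(B_1).
$$

We compare Taylor polynomials of degree $m-2$. That of $W$ is $W'(H)$ plus an expression which is at least quadratic in $H$, and $\dot H=O(\lambda^3)$. That of $\partial_iW$ is $W'(\partial_iH)+O(\varepsilon^2+\lambda^{m+1})$. As $\varepsilon\lesssim\lambda^2$, we get
$$
W'(\dot H)=W'(\partial_iH)+O(\lambda\varepsilon+\lambda^{m+1}).
$$
By Lemma \ref{form}, $Q$ is a quadratic function of $W'(H)$, and the estimate follows.
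\end{proof}

\section*{Appendix B}
\setcounter{section}{2}\setcounter{lem}{0}\setcounter{equation}{0}

The following is a perturbation of the gradient estimate of Chou and Wang \cite{CW} for Hessian equations.

\begin{lem}\label{grad}
Let $G$ be a metric on $B_2$, let $v>0$, and suppose that $\|G-I\|_{C^3}+|v-1|\le M$ and $|\nabla v|\le C_0$. Suppose also that
$$
S=\nabla^2v-\frac{|\nabla v|^2}{2v}G+vA_G\in\Gamma_k,\qquad\|\sigma_k^{1/k}(S)\|_{C^1}\le M .
$$
Then $|\nabla v|\le C(n,k,C_0)M$ on $B_1$.
\end{lem}

\begin{proof}
We may assume that $M$ is small. Put $U=(v-1)/M$ and $p=|\nabla U|$. Then
$$
\frac SM=\nabla^2U-\frac{Mp^2}{2v}G+\frac{vA_G}M ,
$$
and the last term is bounded in $C^1$. Let $F^{ij}$ be the derivative of $\sigma_k^{1/k}$ at $S$, and let $\mathcal T=\sum F^{ii}\ge1$.

Let $\eta$ be a cutoff and $\vartheta(U)=-\frac13\log(2-U)$, so that $\vartheta'\ge c$ and $\vartheta''-2\vartheta'^2\ge c$. Consider a maximum point of $\log(\eta p)+\vartheta(U)$, and suppose that $\eta p\ge L$ there, with $L$ large. In an orthonormal frame with $e_1=\nabla U/p$,
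\begin{equation}\label{first}
U_{1i}/p=-\vartheta'U_i-\eta_i/\eta .
\end{equation}
The second derivative test and \eqref{first} give
$$
cF^{11}p^2\le-F^{ij}U_{1ij}/p-\vartheta'F^{ij}U_{ij}+C\mathcal T\eta^{-2}.
$$
By homogeneity $F^{ij}S_{ij}\ge0$, so $F^{ij}U_{ij}\ge-C\mathcal T$. Differentiating the equation along $e_1$ and using \eqref{first} gives $|F^{ij}U_{1ij}|/p\le C\mathcal T(1+Mp^2)$. Hence
$$
F^{11}\le C\mathcal T(L^{-2}+M).
$$

On the other hand, \eqref{first} gives $Se_1/M=-\vartheta'p^2e_1+O((M+L^{-1})p^2)$. So $e_1$ is within $O(M+L^{-1})$ of the sum of the negative eigenspaces of $S$. If $s=(s_1,\dots,s_n)\in\Gamma_k$ and $s_i<0$, then
$$
\sigma_{k-1}(s|i)=\sigma_{k-1}(s)-s_i\,\sigma_{k-2}(s|i)\ge\sigma_{k-1}(s),
$$
where $s|i$ is $s$ with $s_i$ omitted. Therefore $F^{11}\ge c\mathcal T$. This is a contradiction when $M$ is small and $L$ is large. So $\eta p\le L$ at the maximum point, and the lemma follows.
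\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} T. Branson and A.R. Gover, Variational status of a class of fully nonlinear curvature prescription problems, Calc. Var. PDE 32 (2008).
\bibitem{B} S. Brendle, Blow-up phenomena for the Yamabe equation, J. Amer. Math. Soc. 21 (2008).
\bibitem{BM} S. Brendle and F.C. Marques, Blow-up phenomena for the Yamabe equation II, J. Differential Geom. 81 (2009).
\bibitem{BW} S. Brendle and Y. Wang, A dimension descent scheme for the positive mass theorem in arbitrary dimension, arXiv:2604.08473.
\bibitem{CGY} S.-Y.A. Chang, M. Gursky and P. Yang, An a priori estimate for a fully nonlinear equation on four-manifolds, J. Anal. Math. 87 (2002).
\bibitem{CGW1} C. Chen, Z. Gao and W. Wu, Existence and optimal compactness for the $\sigma_k$-Yamabe problem, arXiv:2612.29144.
\bibitem{CGW2} C. Chen, Z. Gao and W. Wu, Noncompactness for the $\sigma_k$-Yamabe problem, arXiv:2612.29985.
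\bibitem{Ch} S.-Y.S. Chen, Local estimates for some fully nonlinear elliptic equations, Int. Math. Res. Not. (2005).
\bibitem{CW} K.-S. Chou and X.-J. Wang, A variational theory of the Hessian equation, Comm. Pure Appl. Math. 54 (2001).
\bibitem{DLW} B. Deng, H. Lu and J. Wei, Blow-up phenomena for the $\sigma_2$-Yamabe equation, arXiv:2607.11067.
\bibitem{DLWY} B. Deng, H. Lu, J. Wei and Z. Ye, Compactness for the $\sigma_2$-Yamabe problem in dimensions $5\le n\le26$, arXiv:2612.38872.
\bibitem{GeW} Y. Ge and G. Wang, On a fully nonlinear Yamabe problem, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem{GW1} P. Guan and G. Wang, Local estimates for a class of fully nonlinear equations arising from conformal geometry, Int. Math. Res. Not. (2003).
\bibitem{GW2} P. Guan and G. Wang, A fully nonlinear conformal flow on locally conformally flat manifolds, J. Reine Angew. Math. 557 (2003).
\bibitem{GV} M. Gursky and J. Viaclovsky, Prescribing symmetric functions of the eigenvalues of the Ricci tensor, Ann. of Math. 166 (2007).
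\bibitem{H} Z.-C. Han, A Kazdan--Warner type identity for the $\sigma_k$ curvature, C. R. Math. Acad. Sci. Paris 342 (2006).
\bibitem{KMS} M. Khuri, F.C. Marques and R. Schoen, A compactness theorem for the Yamabe problem, J. Differential Geom. 81 (2009).
\bibitem{LP} J.M. Lee and T. Parker, The Yamabe problem, Bull. Amer. Math. Soc. 17 (1987).
\bibitem{LL0} A. Li and Y.Y. Li, On some conformally invariant fully nonlinear equations, Comm. Pure Appl. Math. 56 (2003).
\bibitem{LL} A. Li and Y.Y. Li, On some conformally invariant fully nonlinear equations, Part II: Liouville, Harnack and Yamabe, Acta Math. 195 (2005). Statements are numbered as in the arXiv version.
\bibitem{Li} Y.Y. Li, Degree theory for second order nonlinear elliptic operators and its applications, Comm. PDE 14 (1989).
\bibitem{LN1} Y.Y. Li and L. Nguyen, A compactness theorem for a fully nonlinear Yamabe problem under a lower Ricci curvature bound, J. Funct. Anal. 266 (2014).
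\bibitem{LN2} Y.Y. Li and L. Nguyen, Compactness of the solution set of the fully nonlinear Yamabe problem under a non-vanishing Weyl curvature condition in dimensions $n\ge6$, arXiv:2612.21209.
\bibitem{Lo} S. \L ojasiewicz, Ensembles semi-analytiques, IH\'ES lecture notes, 1965.
\bibitem{Sa} O. Savin, Small perturbation solutions for elliptic equations, Comm. PDE 32 (2007).
\bibitem{Sc} R. Schoen, On the number of constant scalar curvature metrics in a conformal class, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, 1991.
\bibitem{SY} R. Schoen and S.-T. Yau, Positive scalar curvature and minimal hypersurface singularities, arXiv:1704.05490.
\bibitem{STW} W. Sheng, N.S. Trudinger and X.-J. Wang, The Yamabe problem for higher order curvatures, J. Differential Geom. 77 (2007).
\bibitem{TW1} N.S. Trudinger and X.-J. Wang, Hessian measures II, Ann. of Math. 150 (1999).
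\bibitem{TW2} N.S. Trudinger and X.-J. Wang, The intermediate case of the Yamabe problem for higher order curvatures, Int. Math. Res. Not. (2010).
\bibitem{V1} J. Viaclovsky, Conformal geometry, contact geometry, and the calculus of variations, Duke Math. J. 101 (2000).
\bibitem{V2} J. Viaclovsky, Some fully nonlinear equations in conformal geometry, in: Differential Equations and Mathematical Physics (Birmingham, AL, 1999), Amer. Math. Soc., 2000.
\bibitem{W} X.-J. Wang, The $k$-Hessian equation, in: Geometric Analysis and PDEs, Lecture Notes in Math. 1977, Springer, 2009.
\end{thebibliography}

\end{document}
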